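\documentclass[a4paper,DIV=11,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

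\begin{document}
\title{Sharp conditions for analytic drift and diffusion dependence of Perron--Frobenius and Koopman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in which norms the Perron--Frobenius and Koopman operators of a time-inhomogeneous reflected stochastic differential equation depend smoothly on the drift and on the diffusion matrix. The drift is measured in $L^q_tL^p_x$. The diffusion matrix is only measurable in time, and is measured by a spatial modulus of continuity $\omega$. If $d/p+2/q\le1$ and $\int_0^1\omega(r)^2\,dr/r<\infty$, then, apart from two low-dimensional cases that we leave open, the operators are jointly real analytic in trace norm. If either condition fails, they are unbounded in every neighbourhood of every smooth pair of coefficients. As a consequence of the first result, simple eigen- and singular values and the corresponding functions are analytic in drift and diffusion.
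\end{abstract}

\section{Introduction}

The statistics of a randomly forced dynamical system depend on the velocity field and on the noise. Neither is known exactly in applications, and either may be available for control, so one would like to know how the statistics react to changes in both. For a diffusion process $X$, this information is carried by the \emph{transfer operators}. These are the Koopman operator $\cU g(x)=\E[g(X_T)\,|\,X_0=x]$ and its adjoint $\cP$, the Perron--Frobenius operator, which propagates densities. Their spectra describe stationary distributions, mixing rates and coherent sets, and derivatives of these objects are used in optimization~\cite{FKS20}.

Koltai, Lie and Plonka~\cite[Theorem~4.5]{KLP19} proved that, for a reflected diffusion in a bounded $C^{1+\delta}$ domain of $\R^d$, the operator $\cP$ on $L^2$ is Fr\'echet differentiable with respect to the drift. They assume a $C^{2+\alpha}$ diffusion matrix and $C^{1+\alpha}$ drifts, and measure perturbations in the Lipschitz norm. Their proof rests on Girsanov's formula, and for this reason they leave open the dependence on the diffusion matrix.

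We answer this question on the same class of domains, and we find the optimal norms for both coefficients in two natural scales. Let the drift be measured in $L^q(0,T;L^p)$, and the diffusion matrix by a modulus of continuity $\omega$ in space, with no regularity in time. If
\begin{equation}\label{eq:intro}
 \int_0^1\frac{\omega(r)^2}{r}\,dr<\infty\qquad\text{and}\qquad\frac dp+\frac2q\le1,
\end{equation}
then $\cP$ and $\cU$ are jointly \emph{real analytic in trace norm} (Theorem~\ref{thm:main}; two low-dimensional exceptions are listed below). If either condition fails, then the operators are \emph{not even locally bounded} in operator norm (Theorem~\ref{thm:sharp}). Thus \eqref{eq:intro} is also necessary and sufficient for Fr\'echet differentiability. The first condition is the \emph{square Dini condition}. It admits every H\"older modulus, and admits $\omega(r)\sim|\log r|^{-\kappa}$ exactly when $\kappa>1/2$. The following computation shows where it comes from.

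\begin{example*}[Response to a late change of the noise]
On the circle, consider the generator $(1+\eta h)\partial_x^2$ and the initial density $f\equiv1$. Let $T\ge1$. Put $h(t,x)=\omega(2^{-k})\cos(2^kx)$ if $4^{-k}\le T-t<2\cdot4^{-k}$ for some $k\ge1$, and $h=0$ otherwise. For concave $\omega$, the function $h(t,\cdot)$ has modulus of continuity $2\omega$. The first variation $\dot f$ of the density at $\eta=0$ solves $\partial_t\dot f=\partial_x^2\dot f+\partial_x^2h$, so that
\[
 \dot f(T,x)=-(e^{-1}-e^{-2})\sum_{k\ge1}\omega(2^{-k})\cos(2^kx).
\]
This series belongs to $L^2$ exactly under the square Dini condition. It is bounded only under the stronger Dini condition $\int_0^1\omega(r)\,dr/r<\infty$.
\end{example*}

The example indicates that pointwise estimates of transition kernels will not reach the optimal range. We use energy estimates instead. At time $t$ before the final time we smooth the diffusion matrix on the scale $\sqrt t$, and we control the error by an estimate of the Hessian that is weighted in time and in a boundary layer of width $\sqrt t$.

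Let us relate this to earlier work. Lie~\cite{Lie21} studies higher Fr\'echet derivatives of expected path functionals under bounded changes of drift. Del Sarto et al.~\cite{DFGJN26} prove linear response for bounded autonomous drifts on the torus with additive noise. Derivatives with respect to parameters in a smooth diffusion matrix are obtained, for fixed observables, in~\cite{GM05,HM10}. For autonomous equations and for equations in divergence form, analytic dependence is a classical consequence of the theory of holomorphic families and of the variational method; cf.~\cite[Chapter~VII]{Kato}. These arguments do not cover an It\^o equation with a rough, time-dependent diffusion matrix. The second condition in~\eqref{eq:intro} is familiar from the well-posedness theory of singular drifts~\cite{LSU,Kin23,Kry26}, and we handle the drift by the form-boundedness argument of that theory.

The square Dini condition is known as the threshold for absolute continuity of elliptic measure~\cite{FJK84}, and the idea of absorbing a change of the leading coefficients into a square function comes from that subject; see~\cite{FKP91}. Fabes and Kenig~\cite{FK81} constructed continuous time-dependent diffusion coefficients with singular transition probabilities. Kr\"oger~\cite{Kro92} showed that $L^1$-estimates for the Kolmogorov equation essentially require the Dini condition. Estimates of the Hessian weighted by a fixed power of the boundary distance are due to Kozlov and Nazarov~\cite{KN13} and to Dong, Kim and Zhang~\cite{DKZ15}. We need a scale-invariant version, which we prove directly; as in~\cite{DKZ15}, we estimate the normal derivative first. To our knowledge, the estimate for $L^2$ data in Proposition~\ref{prop:key} and the resulting characterization are new.

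Two cases of the positive result remain open here: $d=1$ with $p<2$, and $(d,p,q)=(2,2,\infty)$. For rough coefficients we define the operators by the Kolmogorov equation and show that they are limits of the operators for regular coefficients. We do not discuss pathwise well-posedness.

Section~\ref{sec:pre} fixes the setting and states three auxiliary lemmas. Section~\ref{sec:energy} contains the energy estimates. We deduce analyticity in Section~\ref{sec:main}, prove optimality in Section~\ref{sec:sharp}, and turn to spectral consequences in Section~\ref{sec:ev}. The appendices contain the proofs of the lemmas and the link with the stochastic equation.

\section{Prerequisites from stochastic analysis and parabolic equations}\label{sec:pre}

\paragraph{Stochastic differential equations.}
Fix $T>0$ and a bounded domain $\X\subset\R^d$ with $C^{1+\delta}$ boundary, $0<\delta<1$, and inner unit normal $\nu$. We write $\|\cdot\|$ for the norm of $L^2=L^2(\X)$. Integrals without a domain are over $\X$, and repeated indices are summed. Consider the normally reflected equation
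\begin{equation}\label{eq:sde}
 dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t+\nu(X_t)\,d\ell_t,
\end{equation}
where $\ell$ is continuous and non-decreasing, and increases only when $X_t\in\partial\X$. Put $a=\frac12\sigma\sigma^\top$ and $\cL=a:D^2+b\cdot\nabla$. The Koopman operator $\cU=\cU(a,b)$ is the map $g\mapsto u(T)$ for the Kolmogorov equation
\begin{equation}\label{eq:pde}
 \partial_tu-\cL u=F,\qquad\partial_\nu u=0\ \text{ on }\partial\X,\qquad u(0)=g,
\end{equation}
with $F=0$ and the coefficients evaluated at time $T-t$. Our norms on the coefficients are invariant under this time reversal, so we suppress it. The Perron--Frobenius operator is $\cP=\cU^*$. The operators for a time interval $[s,t]$ are denoted by $\cU_{s,t}$ and $\cP_{s,t}$.

We call $(a,b)$ \emph{regular} if $a$ is $C^2$ and positive definite and $b$ is $C^1$, both on $[0,T]\times\overline\X$. This includes the coefficients of~\cite[Section~4]{KLP19}. We use the following classical facts; see~\cite[Chapters~II, IV and~V]{Lieb96}.

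\begin{theorem}\label{thm:classical}
Let $(a,b)$ be regular, $g\in C_c^\infty(\X)$ and $F\in C_c^\infty((0,T)\times\X)$. Then \eqref{eq:pde} has a solution $u\in C^{(1+\delta)/2,1+\delta}([0,T]\times\overline\X)\cap C^{1,2}([0,T]\times\X)$ with $|\partial_tu|+|D^2u|\le C\operatorname{dist}(x,\partial\X)^{\delta-1}$. If $F=0$ and $0\le g\not\equiv0$, then $u>0$ on $(0,T]\times\X$.
\end{theorem}

In Appendix~\ref{app:ito} we verify that for $F=0$ this solution satisfies $u(T,x)=\E[g(X_T)]$ for every weak solution of~\eqref{eq:sde} starting at $x$.

\paragraph{Norms for the coefficients.}
Let $\omega\not\equiv0$ be continuous, concave and non-decreasing on $[0,\infty)$, with $\omega(0)=0$. Let $\cA$ be the Banach space of measurable symmetric matrix fields with finite norm
\[
 \|h\|_\cA=\esssup_{0<t<T}\Big(\sup_x|h(t,x)|+\sup_{x\ne y}\frac{|h(t,x)-h(t,y)|}{\omega(|x-y|)}\Big).
\]
Let $\cA^+$ be the open set of those $a\in\cA$ for which $a\ge\lambda I$ with some $\lambda>0$. For $1\le p,q\le\infty$, let $\cB$ be the closure of the bounded measurable vector fields in the mixed-norm space $L^q(0,T;L^p(\X))$. This is the whole space if $q<\infty$.

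\begin{assumption}\label{ass}~
\begin{itemize}
\item[(A1)] $\int_0^1\omega(r)^2\,dr/r<\infty$.
\item[(A2)] $d/p+2/q\le1$.
\item[(A3)] $p\ge2$ and $(d,p)\ne(2,2)$.
\end{itemize}
\end{assumption}

Condition (A3) follows from (A2), except in the two cases named in the introduction. We assume (A2) and (A3) until the end of Section~\ref{sec:main}, and state when (A1) is needed.

\paragraph{Weighted spaces.}
Since the boundary is only $C^{1+\delta}$, second derivatives of solutions need not be square integrable, and we introduce weights. By~\cite{Lieb85} there is a function $\rho\in C^{1+\delta}(\overline\X)\cap C^2(\X)$, comparable to $\operatorname{dist}(\cdot,\partial\X)$, such that $|D^2\rho|\le C\rho^{\delta-1}$ and $N:=\nabla\rho$ is a positive multiple of $\nu$ on $\partial\X$. Choose $r_0\in(0,1]$ so small that $|N|$ is bounded below on $\{\rho\le3r_0\}$, and that this layer is covered by finitely many boxes in bi-Lipschitz coordinates $(x',\rho)$. The sets $\X_s=\{\rho>s\}$, $0\le s\le r_0$, are then uniformly Lipschitz. Put
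\[
 \theta=1-\delta,\qquad\Phi(s)=\big(1-(1-s)_+^3\big)^\theta,\qquad w_r=\Phi(\rho/r)\quad(0<r\le r_0),\qquad w_0=1.
\]
The function $\Phi$ is concave, non-decreasing and $C^2$ on $(0,\infty)$. It is comparable to $\min(s,1)^\theta$, and $s\Phi'+s^2|\Phi''|\le C\Phi\,\mathbf 1_{\{s<1\}}$.

Write $\langle u,v\rangle_r=\int w_r\,u\cdot v$ and $\|u\|_r^2=\langle u,u\rangle_r$. For $r>0$ these norms all define the same space $L^2_w$. Let $H^k_w$ be the corresponding Sobolev spaces, normed with $r=r_0$. Since $1/w_r$ is integrable, $H^1_w\subset W^{1,1}(\X)$, and traces exist. We set
\[
 \cD=\{u\in H^2_w:\partial_\nu u=0\},\qquad\cW=H^1(0,T;L^2_w)\cap L^2(0,T;\cD).
\]
The solutions in Theorem~\ref{thm:classical} belong to $\cW$, because $\rho^\theta\rho^{2\delta-2}=\rho^{-\theta}$ is integrable.

\paragraph{Key auxiliary results.}
The next three lemmas are proved in Appendix~\ref{app:lemmas}. All constants in them are independent of $r$.

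\begin{lem}\label{lem:weights}
Let $0<r\le r_0$ and $v\in H^1_w$.
\begin{enumerate}[(a)]
\item $\|w_r^{-1/2}v\|\le C(\|v\|_r+r\|\nabla v\|_r)$. In particular, $H^1_w\subset L^2$ and $\cD\subset H^1$.
\item If $v$ has zero trace, then $\|\mathbf 1_{\{\rho<r\}}v/\rho\|_r\le C\|\nabla v\|_r$.
\item $\|\beta v\|_r\le C\|\beta\|_{L^p}\|v\|_r^{1-d/p}(\|v\|_r+\|\nabla v\|_r)^{d/p}$ for $\beta\in L^p(\X)$. This also holds for $r=0$ and $v\in H^1$.
\end{enumerate}
\end{lem}

Part (c), H\"older's inequality in time and (A2) give, for any measurable $r=r(t)\in[0,r_0]$ and $\gamma\in\cB$,
\begin{equation}\label{eq:mult}
 \int_0^T\big\||\gamma|v\big\|_r^2\,dt\le C\|\gamma\|_\cB^2\Big(\esssup_t\|v\|_r^2+\int_0^T\|\nabla v\|_r^2\,dt\Big).
\end{equation}
Moreover, for $b\in\cB$ and $\eta>0$ there is $k\in L^1(0,T)$ such that
\begin{equation}\label{eq:form}
 \big\||b(t)|v\big\|_r^2\le\eta\|\nabla v\|_r^2+k(t)\|v\|_r^2\qquad(0\le r\le r_0).
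\end{equation}
For $p>d$ this follows from (c) and Young's inequality, with $k=C_\eta\big(1+\|b(t)\|_{L^p}^{2/(1-d/p)}\big)$. For $p=d$, split $b$ into a bounded field and a field that is small in $\cB$.

For $h\in\cA$, let $h_r(t,x)$ be the average of $h(t,\cdot)$ over $\X$ against a standard mollifier of radius $r$ centred at $x$, normalized to have mass one on $\X$. This preserves the bound $a\ge\lambda I$, and
\begin{equation}\label{eq:moll}
 |h-h_r|+r|\nabla h_r|\le C\|h\|_\cA\,\omega(r).
\end{equation}
We abbreviate
\[
 \eps(r)=\omega(r)+r^\delta,\qquad Q_r(u)=\|D^2u\|_r+r^{-1}\|\nabla u\|_r.
\]
The following two statements hold for almost every fixed time.

\begin{lem}\label{lem:first}
For $h\in\cA$ and $0<r\le r_0$ there is a matrix field $\tilde h_r$ with symmetric part $h_r$ and $|\tilde h_r|\le C\|h\|_\cA$, such that for all $u\in\cD$ and $\varphi\in H^1$
\[
 \Big|\int\varphi\,h:D^2u+\int\nabla\varphi\cdot\tilde h_r\nabla u\Big|\le C\|h\|_\cA\,\eps(r)\,Q_r(u)\big(\|\varphi\|+r\|\nabla\varphi\|\big).
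\]
\end{lem}

\begin{lem}\label{lem:second}
Let $a\in\cA^+$. There are constants $K,c,C>0$ and $r_1\in(0,r_0]$, depending on $a$ only through $\lambda$ and a bound for $\|a\|_\cA$, with the following property. Put $M=I+K\,N\otimes N$ and $A_ru=w_r^{-1}\dv(w_rM\nabla u)$. Then for $0<r\le r_1$ and $u,\varphi\in\cD$,
\begin{gather}
 \|A_ru\|_r\le CQ_r(u),\qquad\langle\varphi,A_ru\rangle_r=-\langle\nabla\varphi,M\nabla u\rangle_r,\label{eq:green}\\
 \langle a:D^2u,A_ru\rangle_r\ge c\,Q_r(u)^2-Cr^{-2}\|\nabla u\|_r^2.\label{eq:coercive}
\end{gather}
\end{lem}

\section{Energy estimates for the Kolmogorov equation}\label{sec:energy}

We first solve \eqref{eq:pde} for data in $\cD$, for which any modulus $\omega$ will do. We then prove an estimate that involves only the $L^2$ norm of the data. This second step is the only place where (A1) enters.

Fix $(a,b)\in\cA^+\times\cB$. For $u\in C^1([0,T];\cD)$ put $F=\partial_tu-\cL u$ and $e_r=\langle\nabla u,M\nabla u\rangle_r\ge\|\nabla u\|_r^2$. For fixed $r\le r_1$, \eqref{eq:green} gives $\partial_te_r=-2\langle\partial_tu,A_ru\rangle_r$. The space $C^1([0,T];\cD)$ is dense in $\cW$, so this identity yields the embedding $\cW\subset C([0,T];H^1_w)$. Together with~\eqref{eq:mult}, it follows that the operator $B_{(h,\gamma)}u:=h:D^2u+\gamma\cdot\nabla u$ satisfies
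\begin{equation}\label{eq:Bbounded}
 \|B_{(h,\gamma)}u\|_{L^2(0,T;L^2_w)}\le C(\|h\|_\infty+\|\gamma\|_\cB)\|u\|_\cW.
\end{equation}
Now insert $\partial_tu=\cL u+F$ into the identity for $\partial_te_r$. By~\eqref{eq:green} and~\eqref{eq:coercive},
\[
 \partial_te_r\le-2cQ_r(u)^2+Cr^{-2}\|\nabla u\|_r^2+CQ_r(u)\big(\|b\cdot\nabla u\|_r+\|F\|_r\big).
\]
Young's inequality and~\eqref{eq:form}, applied to $v=\nabla u$ with small $\eta$, give
\begin{equation}\label{eq:basic}
 \partial_te_r+c\,Q_r(u)^2\le C\big(r^{-2}+k(t)\big)\|\nabla u\|_r^2+C\|F\|_r^2.
\end{equation}

\begin{proposition}\label{prop:solve}
For $g\in\cD$ and $F\in L^2(0,T;L^2_w)$, problem~\eqref{eq:pde} has a unique solution $u\in\cW$, and $\|u\|_\cW\le C(\|g\|_{H^1_w}+\|F\|_{L^2(0,T;L^2_w)})$.
\end{proposition}

\begin{proof}
Take $r=r_1$ in~\eqref{eq:basic}. Gronwall's lemma bounds $\sup_t\|\nabla u\|_r^2+\int_0^T\|D^2u\|_r^2\,dt$. The equation and~\eqref{eq:mult} then bound $\partial_tu$, and hence $u$. By density the estimate holds for all $u\in\cW$. Its constant is uniform on the segment from $(I,0)$ to $(a,b)$.

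For existence we subtract $g$ and assume $g=0$. For the pair $(I,0)$, the range of $\partial_t-\cL$ on $\{u\in\cW:u(0)=0\}$ is closed by the estimate and dense by Theorem~\ref{thm:classical}. The method of continuity completes the proof.
\end{proof}

We write $SF$ for the solution with $g=0$. We now let the width of the boundary layer depend on time,
\[
 r=r(t)=r_*\sqrt{t/T},
\]
where $r_*\in(0,r_1]$ will be fixed below. Put $G=r\|D^2u\|_r+\|\nabla u\|$, so that $rQ_r(u)\le G$, and define
\begin{align*}
 \tn u^2&=\sup_{0<t\le T}\big(\|u\|^2+r^2\|\nabla u\|_r^2\big)+\int_0^TG^2\,dt,\\
 [F]&=\Big(\int_0^Tr^2\|F\|_r^2\,dt\Big)^{1/2}+\sup_\varphi\Big|\int_0^T\!\!\int F\varphi\,dx\,dt\Big|.
\end{align*}
The last supremum is over all $\varphi$ with $\esssup_t\|\varphi\|^2+\int_0^T\|\nabla\varphi\|^2\,dt\le1$. By Lemma~\ref{lem:weights}(a) and $r^2w_r\le Cw_{r_0}$, we have $\tn u\le C\|u\|_\cW$ and $[F]\le C\|F\|_{L^2(0,T;L^2_w)}$. Condition (A1) says precisely that
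\begin{equation}\label{eq:dini}
 \int_0^T\frac{\eps(r(t))^2}{r(t)^2}\,dt=\frac{2T}{r_*^2}\int_0^{r_*}\frac{\eps(s)^2}{s}\,ds<\infty.
\end{equation}

\begin{proposition}\label{prop:key}
Suppose that (A1) holds. There are $r_*$ and $C$ such that for all $u\in\cW$ and $(h,\gamma)\in\cA\times\cB$,
\begin{align}
 \tn u&\le C\big(\|u(0)\|+[\partial_tu-\cL u]\big),\label{eq:key1}\\
 [B_{(h,\gamma)}u]&\le C\big(\|h\|_\cA+\|\gamma\|_\cB\big)\tn u.\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}
For~\eqref{eq:key1} we may assume $u\in C^1([0,T];\cD)$. Put $F=\partial_tu-\cL u$. Until $r_*$ is chosen, all constants are independent of it.

Let $E_1=r^2e_r$. The weight $w_{r(t)}$ is non-increasing in $t$, and $(r^2)'\le1/T$. Hence~\eqref{eq:basic} gives
\begin{equation}\label{eq:E1}
 E_1'+c\,r^2\|D^2u\|_r^2\le C_1\|\nabla u\|^2+CkE_1+Cr^2\|F\|_r^2.
\end{equation}
Let $E_0=\|u\|^2$. We apply Lemma~\ref{lem:first} with $h=a$ and $\varphi=u$, and note that $\nabla u\cdot\tilde a_r\nabla u\ge\lambda|\nabla u|^2$. For the drift we use~\eqref{eq:form} without weight, which after enlarging $k$ gives $2\|\nabla u\|\,\||b|u\|\le\lambda\|\nabla u\|^2+Ck\|u\|^2$. Thus
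\begin{equation}\label{eq:E0}
 E_0'+\lambda\|\nabla u\|^2\le C\eps(r)G^2+C\frac{\eps(r)}rG\|u\|+CkE_0+2\int Fu.
\end{equation}
Put $E=E_0+\frac{\lambda}{2C_1}E_1$. In the corresponding combination of~\eqref{eq:E1} and~\eqref{eq:E0}, the left-hand side is at least $E'+4c_1G^2$ for some $c_1>0$. Choose $r_*$ so small that $C\eps(r_*)\le c_1$, and apply Young's inequality to the term $G\|u\|$. We obtain
\[
 E'+2c_1G^2\le C\Big(k+\frac{\eps(r)^2}{r^2}\Big)E+Cr^2\|F\|_r^2+2\int Fu.
\]
The coefficient of $E$ is integrable by~\eqref{eq:dini}, and $E(0+)=\|u(0)\|^2$. Taking $\varphi$ proportional to $\mathbf 1_{[0,t]}u$ shows that $|\int_0^t\!\int Fu|\le[F]\,\tn u$. Integration in time and Gronwall's lemma now yield
\[
 \tn u^2\le C\big(\|u(0)\|^2+[F]^2+[F]\,\tn u\big),
\]
and~\eqref{eq:key1} follows.

For~\eqref{eq:key2}, the first part of $[B_{(h,\gamma)}u]$ is controlled by $r\|h:D^2u\|_r\le C\|h\|_\cA G$ and by~\eqref{eq:mult} with $v=r\nabla u$. For the second part, let $\varphi$ be admissible. By~\eqref{eq:mult} without weight, $|\int_0^T\!\int\varphi\,\gamma\cdot\nabla u|\le C\|\gamma\|_\cB\tn u$. By Lemma~\ref{lem:first},
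\[
 \Big|\int_0^T\!\!\int\varphi\,h:D^2u\Big|\le C\|h\|_\cA\int_0^TG\,\Big(\|\nabla\varphi\|+\frac{\eps(r)}r\|\varphi\|\Big)\,dt.
\]
This is at most $C\|h\|_\cA\tn u$, by the Cauchy--Schwarz inequality and~\eqref{eq:dini}.
\end{proof}

\section{Analyticity of transfer operators}\label{sec:main}

We now lift the preceding estimates to the operators. A map between Banach spaces is \emph{real analytic} if, near every point, it is the sum of a normally convergent power series of bounded multilinear maps. We write $\cS_n$ for the Schatten classes, so that $\cS_1$ is the trace class.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. For every $(a,b)\in\cA^+\times\cB$ there is a unique bounded operator $\cU(a,b)$ on $L^2$ which maps $u(0)$ to $u(T)$ whenever $u\in\cW$ and $\partial_tu=\cL u$. The maps
\[
 \cU,\ \cP:\ \cA^+\times\cB\to\cS_1(L^2)
\]
are real analytic. If $g\in\cD$ and $u$ solves~\eqref{eq:pde} with $F=0$, then the derivative in the direction $(h,\gamma)$ is $D\cU(a,b)(h,\gamma)\,g=\dot u(T)$, where $\dot u\in\cW$ solves
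\[
 \partial_t\dot u-\cL\dot u=h:D^2u+\gamma\cdot\nabla u,\qquad\dot u(0)=0.
\]
\end{theorem}

\begin{proof}
The space $\cD$ is dense in $L^2$, and $\|u(T)\|_{H^1_w}\le C\tn u$. Hence Proposition~\ref{prop:solve} and~\eqref{eq:key1} show that $\cU(a,b)$ exists, is unique, and is bounded from $L^2$ to $H^1_w$.

Fix $(a,b)$, and with it the norm $\tn\cdot$. For $\pi=(h,\gamma)$ put $\|\pi\|=\|h\|_\cA+\|\gamma\|_\cB$. Proposition~\ref{prop:key} gives $\tn{SB_\pi v}\le C_0\|\pi\|\,\tn v$ for all $v\in\cW$. For $g\in\cD$, with corresponding solution $u$, define
\[
 \cU^{(n)}(\pi_1,\dots,\pi_n)g=(SB_{\pi_1}\cdots SB_{\pi_n}u)(T).
\]
This extends to an $n$-linear map with values in the bounded operators $L^2\to H^1_w$, of norm at most $CC_0^n$. Let $C_0\|\pi\|<1$ and $a+h\in\cA^+$, and let $u^\pi\in\cW$ be the solution for the coefficients $(a,b)+\pi$ and the same $g$. By uniqueness, $u^\pi=u+SB_\pi u^\pi$. Therefore
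\[
 u^\pi-\sum_{j<n}(SB_\pi)^ju=(SB_\pi)^nu^\pi,
\]
which tends to zero in the norm $\tn\cdot$. Thus $\cU((a,b)+\pi)=\sum_{n\ge0}\cU^{(n)}(\pi,\dots,\pi)$. This proves analyticity in the norm of operators $L^2\to H^1_w$, as well as the formula for the derivative.

Next we show that the embedding $H^1_w\to L^2$ lies in $\cS_{2d+1}$. Split it as $v=\mathbf 1_{\{\rho\le s\}}v+\mathbf 1_{\X_s}v$. The first part has norm at most $Cs^{\theta/2}$, by Lemma~\ref{lem:weights}(a). The second part factors through the restriction to $H^1(\X_s)$, which has norm at most $Cs^{-\theta/2}$. The $n$-th singular value of $H^1(\X_s)\to L^2(\X_s)$ is at most $Cn^{-1/d}$, uniformly in $s$. With $s^\theta=n^{-1/d}$ we find that the $n$-th singular value of $H^1_w\to L^2$ is $O(n^{-1/(2d)})$, as required.

Finally, divide $[0,T]$ into $2d+1$ subintervals. The restriction of a solution to a subinterval is a solution there, so $\cU$ is the product of the $2d+1$ corresponding operators. Each factor is analytic with values in $\cS_{2d+1}$. By H\"older's inequality for Schatten norms, the product is analytic with values in $\cS_1$. Taking adjoints is a linear isometry of $\cS_1$, which gives the claim for $\cP$.
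\end{proof}

The theorem applies equally to every $\cP_{s,t}$ with $s<t$. The trace norm dominates the Hilbert--Schmidt norm, so the transition kernel is analytic in $L^2(\X\times\X)$. Taking $p=q=\infty$ and $\omega(r)=r$ and keeping $a$ fixed, we recover \cite[Lemma~4.4 and Theorem~4.5]{KLP19} for~\eqref{eq:sde}. Since $\sigma\mapsto\frac12\sigma\sigma^\top$ is a continuous quadratic map for the norm $\|\cdot\|_\cA$, the operators are also analytic in $\sigma$.

\begin{remark}[Rough coefficients as limits]
Let $(a_n,b_n)$ be uniformly elliptic, bounded in $\cA\times L^\infty$, and convergent to $(a,b)$ almost everywhere. The constants in Section~\ref{sec:energy} are then uniform in $n$. For $g\in\cD$, the difference $u_n-u$ solves the $n$-th equation with the forcing $B_{(a_n-a,b_n-b)}u$, which tends to zero in $L^2(0,T;L^2_w)$ by dominated convergence. Hence $\cU(a_n,b_n)\to\cU(a,b)$ strongly. Mollification provides such sequences of regular pairs, and bounded drifts are dense in $\cB$. So the operators in Theorem~\ref{thm:main} are determined by those for regular pairs. In particular, they preserve positivity.
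\end{remark}

\begin{remark}[Autonomous systems]
For time-independent coefficients, the supremum norm on continuous $a$ suffices, as the classical theory suggests. Every continuous $a$ has some modulus $\omega$, so Proposition~\ref{prop:solve} applies. By~\eqref{eq:Bbounded} and the Neumann series, $S$ is analytic in $(a,b)\in C(\overline\X)\times L^p(\X)$ for $p\ge d$ satisfying (A3). If $u$ is the solution with datum $g$, then $\int_0^tu\,ds=Sg$ and $tu=Su$. Thus $\cU g=T^{-1}(S\partial_tSg)(T)$, which is analytic in the norm of operators $L^2\to H^1_w$. The need for (A1) is therefore caused by time dependence.
\end{remark}

\section{Optimality of the norms}\label{sec:sharp}

In this section $\omega$ is any modulus as in Section~\ref{sec:pre}, and $1\le p,q\le\infty$ are arbitrary. Time runs forward, as in~\eqref{eq:sde}. We only use regular pairs, whose operators are defined by Theorem~\ref{thm:main} with $\omega(r)=r$ and $p=q=\infty$.

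Let $f_0$ be the uniform density on $\X$, and put $f_t=\cP_{0,t}f_0$. By Theorem~\ref{thm:classical} and $\cU1=1$, each $f_t$ is a probability density with positive mass on every open set. Duhamel's formula gives the weak Fokker--Planck equation
\begin{equation}\label{eq:fp}
 \frac d{dt}\int f_t\varphi=\int f_t\,(\partial_t+\cL)\varphi
\end{equation}
for $\varphi\in C^{1,2}$ supported away from $\partial\X$.

\begin{theorem}\label{thm:sharp}
Let $(a,b)$ be regular.
\begin{enumerate}[(i)]
\item If (A1) fails, there are smooth $h_n$ with $\|h_n\|_\cA\to0$ and $\|\cP(a+h_n,b)f_0\|\to\infty$.
\item If (A2) fails, there are smooth $\gamma_n$ with $\|\gamma_n\|_\cB\to0$ and $\|\cP(a,b+\gamma_n)f_0\|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
We show that the Fourier coefficients found in the introductory example survive in the nonlinear problem. Fix non-zero functions $\chi\in C_c^\infty(\X)$ and $\psi\in C_c^\infty(1,2)$ with values in $[0,1]$. For small $\eta>0$, a large integer $J$, and $n\ge1$, put $\xi_k=J^k$, $\omega_k=\omega(1/\xi_k)$ and
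\[
 h(t,x)=\eta\sum_{k=1}^n\omega_k\,\psi\big(\xi_k^2(T-t)\big)\,\chi(x)\cos(\xi_kx_1)\;e_1\otimes e_1.
\]
The constants below do not depend on $\eta$, $J$ or $n$. The summands have disjoint supports in time, and $\omega_k\min(1,\xi_ks)\le\omega(s)$ by concavity. Hence $\|h\|_\cA\le C\eta$. Let $f_t$ and $\cL$ refer to $(a+h,b)$. It suffices to prove that, for each small $\eta$ and suitable $J$, we have $\|f_T\|\to\infty$ as $n\to\infty$.

For $\xi\ge1$, $\tau\in[T/2,T]$ and $\zeta\in\{\chi,\chi^2\}$, consider the test function
\[
 \varphi(t,x)=Z(t,x)\cos(\xi x_1),\qquad Z(t,x)=\zeta(x)\exp\Big(-\xi^2\int_t^\tau a^{11}(s,x)\,ds\Big).
\]
We have $|Z|\le e^{-\lambda\xi^2(\tau-t)}$ and $|\nabla Z|+|D^2Z|\le Ce^{-\lambda\xi^2(\tau-t)/2}$. Therefore
\[
 \big|(\partial_t+\cL)\varphi+\xi^2h^{11}\varphi\big|\le C\xi e^{-\lambda\xi^2(\tau-t)/2}.
\]
Since $|\varphi(0,\cdot)|\le C/\xi$, integrating~\eqref{eq:fp} gives
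\begin{equation}\label{eq:fourier}
 \Big|\int f_\tau\,\zeta\cos(\xi x_1)+\xi^2\int_0^\tau\!\!\int f_t\,h^{11}\varphi\,dx\,dt\Big|\le\frac C\xi.
\end{equation}
In particular, $|\int f_\tau\zeta\cos(\xi x_1)|\le C(\eta+1/\xi)$.

Let $c_0>0$ be the value of $\int f_T\chi^2$ for the unperturbed system. The two systems agree until time $T-2J^{-2}$, and for both of them $|\frac d{dt}\int f_t\chi^2|\le C$. Using the last bound with $\zeta=\chi^2$ and $\xi=2\xi_k$, we obtain for $t\ge T-2J^{-2}$
\begin{equation}\label{eq:mass}
 \int f_t\,\chi^2\cos^2(\xi_kx_1)\ge\frac{c_0}2-C\Big(\eta+\frac1J\Big)\ge\frac{c_0}4,
\end{equation}
provided that $\eta$ is small and $J$ is large.

Now take $\tau=T$, $\zeta=\chi$ and $\xi=\xi_k$ in~\eqref{eq:fourier}, where $k\le n$. By~\eqref{eq:mass}, the $k$-th summand of $h$ contributes at least $c_2\eta\omega_k$ to the second term, with $c_2=\frac14c_0e^{-2\|a\|_\infty}\int_1^2\psi$. For $j\ne k$, concavity and monotonicity give $\omega_j\le\max(1,J^{k-j})\,\omega_k$. So the contribution of the $j$-th summand has absolute value at most
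\[
 \eta\,\omega_j\,J^{2(k-j)}\exp\big(-\lambda J^{2(k-j)}\big)\le C\eta\,\omega_k\,J^{-|k-j|}.
\]
Fix $J$ so large that these terms sum to at most $\frac12c_2\eta\omega_k$. Then
\[
 \Big|\int f_T\,\chi\cos(\xi_kx_1)\Big|\ge\frac{c_2}2\,\eta\,\omega_k-CJ^{-k}\qquad(1\le k\le n).
\]
The frequencies $\xi_k$ are distinct integers. By Bessel's inequality on a cube containing $\X$ whose side is a multiple of $2\pi$, we conclude that $\eta^2\sum_{k\le n}\omega_k^2\le C(\|f_T\|^2+1)$. The left-hand side diverges, because (A1) fails.
\end{proof}

\begin{proof}[Proof of (ii)]
We use a shrinking trap. Fix $x_0\in\X$ and a smooth $\zeta:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $C_2=2\sup(\tr a+|b|\operatorname{diam}\X)$. For small $R>0$ and $0<\tau\le R^2$, define
\[
 s=T-t+\tau,\qquad y=\frac{|x-x_0|^2}{48C_2s},\qquad\gamma_\tau(t,x)=-\zeta\Big(\frac{T-t}{R^2}\Big)\,\zeta(y)\,\frac{x-x_0}s.
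\]
This field is smooth, vanishes for $s\ge3R^2$, and satisfies $\|\gamma_\tau(t)\|_{L^p}\le Cs^{(d/p-1)/2}$. Since $d/p+2/q>1$, it follows that $\|\gamma_\tau\|_\cB\le CR^{d/p+2/q-1}$, uniformly in $\tau$. Let $f_t$ and $\cL$ refer to $(a,b+\gamma_\tau)$. It suffices to prove that $\|f_T\|\to\infty$ as $\tau\to0$, for each small $R$.

Let $t\ge t_0:=T-R^2$ and $\varphi=(1-y)_+^3$. Where $y\le1$, we have $\partial_ty=y/s$ and $\gamma_\tau\cdot\nabla y=-2y/s$. Hence $(\partial_t+\cL)y\le(\frac1{48}-y)/s$ there. Since $\varphi$ is a convex non-increasing function of $y$,
\[
 (\partial_t+\cL)\varphi\ge\frac3s(1-y)_+^2\Big(y-\frac1{48}\Big)\ge-\frac{\varphi}{8s}.
\]
By~\eqref{eq:fp},
\[
 \int f_T\,\varphi(T)\ge\Big(\frac\tau{R^2+\tau}\Big)^{1/8}\int f_{t_0}\,\varphi(t_0).
\]
On $[0,t_0]$, the fields $\gamma_\tau$ converge uniformly to a smooth field as $\tau\to0$. By Theorem~\ref{thm:main}, the last integral converges to the corresponding integral for this regular system, which is positive. Since $\|\varphi(T)\|\le C\tau^{d/4}$, we obtain $\|f_T\|\ge c_R\,\tau^{1/8-d/4}\to\infty$.
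\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp} combine into the following characterization.

\begin{corollary}
Let $1\le p,q\le\infty$, with $p\ge2$ if $d=1$, and $(p,q)\ne(2,\infty)$ if $d=2$. Consider the map $(a,b)\mapsto\cP(a,b)$ on regular pairs, with the norm of $\cA\times\cB$. The following are equivalent.
\begin{enumerate}[(i)]
\item The map is bounded in operator norm near some regular pair.
\item It is Fr\'echet differentiable in operator norm at some regular pair.
\item It extends to a real analytic map $\cA^+\times\cB\to\cS_1(L^2)$.
\item $\int_0^1\omega(r)^2\,dr/r<\infty$ and $d/p+2/q\le1$.
\end{enumerate}
The same holds for the Koopman operator.
\end{corollary}

\section{Analyticity of isolated eigenvalues}\label{sec:ev}

The operators are compact, so their non-zero eigenvalues are isolated. Standard perturbation theory therefore strengthens~\cite[Theorem~5.1]{KLP19} as follows. We work on the complexification of $L^2$.

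\begin{theorem}\label{thm:ev}
Let Assumption~\ref{ass} hold, and let $\kappa^0\ne0$ be an algebraically simple eigenvalue of $\cP(a^0,b^0)$ with eigenfunction $f^0$. For $(a,b)$ in a neighbourhood of $(a^0,b^0)$ in $\cA^+\times\cB$, the operator $\cP(a,b)$ has exactly one eigenvalue near $\kappa^0$. This eigenvalue and a suitably scaled eigenfunction are real analytic in $(a,b)$. The same holds for $\cU$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a small circle around $\kappa^0$. By Theorem~\ref{thm:main} and the Neumann series, the Riesz projection $\Pi=\frac1{2\pi i}\oint_\Gamma(z-\cP(a,b))^{-1}\,dz$ is analytic near $(a^0,b^0)$, and hence has constant rank one. The eigenfunction is $\Pi f^0$, and the eigenvalue is $\tr(\cP\Pi)$.
\end{proof}

\paragraph{Singular values and functions.}
The products $\cU\cP$ and $\cP\cU$ are analytic, and the same proof applies to them. So simple non-zero singular values of $\cP$, and their singular functions, are analytic in drift and diffusion. For incompressible flows, these are the quantities used to detect and to optimize coherent sets~\cite{FKS20}.

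\paragraph{Periodically forced systems.}
For $T$-periodic coefficients, $1$ is always an eigenvalue, since $\cU1=1$. Wherever it is simple, Theorem~\ref{thm:ev} shows that the periodic stationary density is analytic in $(a,b)$. Linear response thus holds to all orders, and the response series converges.

\appendix
\section{Proofs of Lemmas~\ref{lem:weights}--\ref{lem:second}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
On $\{\rho\ge r\}$ we have $w_r=1$. In the layer $\{\rho<r\}$ we use the coordinates $(x',\rho)$, which reduces (a) and (b) to one dimension. Since $\theta<1$, we have $\int_0^r(s/r)^{-\theta}\,ds\le Cr$. The Cauchy--Schwarz inequality then gives
\[
 \sup_{0<s<r}|v(s)|^2\le\frac Cr\int_0^r(s/r)^\theta\big(|v|^2+r^2|v'|^2\big)\,ds.
\]
Multiplying by $\int_0^r(s/r)^{-\theta}\,ds$ proves (a). Part (b) is Hardy's inequality $\int_0^rs^{\theta-2}|v|^2\,ds\le4(1-\theta)^{-2}\int_0^rs^\theta|v'|^2\,ds$ for $v(0)=0$.

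By (A3), $p\ge d$, and the inequalities of H\"older and Gagliardo--Nirenberg, the unweighted form of (c) holds on each $\X_s$, uniformly in $s\in[0,r_0]$. Moreover, $w_r=\int_0^r\mathbf 1_{\X_s}\,r^{-1}\Phi'(s/r)\,ds$. Squaring the inequality on $\X_s$, integrating in $s$ and applying H\"older's inequality proves (c).
\end{proof}

For the other two proofs, fix $r$ and $u\in\cD$, and write
\[
 w=w_r=\phi(\rho),\quad v=\nabla u,\quad H=D^2u,\quad z=N\cdot v,\quad Q=Q_r(u),\quad\eps=\eps(r).
\]
Put $\mu=\omega(r)/r+\rho^{-\theta}$. Since $\rho^{-\theta}w\le Cr^{-\theta}$, Lemma~\ref{lem:weights}(a) gives
\begin{equation}\label{eq:mu}
 \|\mu v\|_r\le C\eps Q.
\end{equation}
We have $\nabla z=HN+(D^2\rho)v$ and $|D^2\rho|\le C\mu$. So $z\in H^1_w$, and $z$ has zero trace by the boundary condition. By~\eqref{eq:mu} and Lemma~\ref{lem:weights}(b),
\begin{equation}\label{eq:z}
 \|\nabla z-HN\|_r\le C\eps Q,\qquad\|\mathbf 1_{\{\rho<r\}}z/\rho\|_r\le C\|\nabla z\|_r\le CQ.
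\end{equation}
Note also that $\nabla w=\phi'N$, with $0\le\phi'\le Cw\rho^{-1}\mathbf 1_{\{\rho<r\}}$.

We integrate by parts using the cut-offs $\chi_n=\min(1,(n\rho-1)_+)$. Their gradients are parallel to $N$ and bounded by $C\rho^{-1}\mathbf 1_{\{\rho<2/n\}}$. Every term in which $\chi_n$ is differentiated will either vanish or be bounded by a finite multiple of $\|\mathbf 1_{\{\rho<2/n\}}z/\rho\|_r$, which tends to zero by~\eqref{eq:z}. Finally, let $\zeta$ be a smooth function of $\rho$ with values in $[0,1]$, equal to $1$ for $\rho\le r_0$ and to $0$ for $\rho\ge2r_0$.

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Put
\[
 \tilde h_r=h_r+\zeta|N|^{-2}\big(h_rN\otimes N-N\otimes h_rN\big).
\]
Then $|\nabla\tilde h_r|\le C\|h\|_\cA\,\mu$ by~\eqref{eq:moll}. On $\{\rho\le r_0\}$ we have $N\cdot\tilde h_rv=|N|^{-2}(N\cdot h_rN)\,z$. Since $H$ is symmetric,
\[
 h:H=\dv(\tilde h_rv)-(\partial_i\tilde h_r^{ij})v_j+(h-h_r):H.
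\]
Integrate against $\chi_n\varphi$. The term with $\nabla\chi_n$ is at most $C\|h\|_\cA\|w^{-1/2}\varphi\|\,\|\mathbf 1_{\{\rho<2/n\}}z/\rho\|_r$, and disappears in the limit. The last two terms contribute at most
\[
 C\|h\|_\cA\big(\|\mu v\|_r+\omega(r)\|H\|_r\big)\|w^{-1/2}\varphi\|.
\]
Now apply~\eqref{eq:mu} and Lemma~\ref{lem:weights}(a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
We have $wA_ru=\dv(wv)+K\dv(wzN)$, where
\[
 \dv(wv)=w\tr H+\phi'z,\qquad\dv(wzN)=wN\cdot\nabla z+wz\Delta\rho+\phi'|N|^2z.
\]
Thus $\|A_ru\|_r\le C(1+K)Q$ by~\eqref{eq:mu} and~\eqref{eq:z}. Green's formula in~\eqref{eq:green} follows with the cut-offs, because $N\cdot Mv=(1+K|N|^2)z$.

It remains to prove~\eqref{eq:coercive}. By~\eqref{eq:moll}, replacing $a$ by $\bar a:=a_r$ causes an error of at most $C(1+K)\eps Q^2$. We have $\bar a\ge\lambda I$ and $|\nabla\bar a|\le C\mu$. We treat the two parts of $A_ru$ separately, with constants independent of $K$.

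\emph{Step 1: the term $\dv(wzN)$.} For a compactly supported vector field $Y\in H^1$,
\[
 \int(\bar a:H)\dv Y=\int\bar a^{ij}H_{jk}\,\partial_iY_k+\int\big(\partial_i\bar a^{ij}H_{jk}-\partial_k\bar a^{ij}H_{ij}\big)Y_k.
\]
For smooth $u$ this follows by integrating by parts, since the third derivatives cancel. The general case follows by approximation. Take $Y=\chi_nwzN$ and let $n\to\infty$. The last integral, and the term in which $\partial_i$ falls on $N$, are at most $C\|H\|_r\|\mu v\|_r\le C\eps Q^2$. By~\eqref{eq:z} we have $\|w^{-1}\nabla(wz)\|_r\le CQ$, and we may replace $HN$ by $\nabla z$. Hence
\[
 \int(\bar a:H)\dv(wzN)\ge\int\bar a\nabla z\cdot\nabla(wz)-C\eps Q^2.
\]
Writing $z\nabla z=\frac12\nabla(z^2)$ and integrating by parts once more, we find
\[
 \int\bar a\nabla z\cdot\nabla(wz)=\int w\,\bar a\nabla z\cdot\nabla z-\frac12\int z^2\phi''\,\bar aN\cdot N-\frac12\int z^2\phi'\dv(\bar aN).
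\]
The second term on the right is non-negative, because $\phi$ is concave. The third is bounded in absolute value by $C\|\mu v\|_r\|\mathbf 1_{\{\rho<r\}}z/\rho\|_r\le C\eps Q^2$. Therefore
\begin{equation}\label{eq:step1}
 \int(\bar a:H)\dv(wzN)\ge\lambda\|\nabla z\|_r^2-C\eps Q^2.
\end{equation}

\emph{Step 2: the term $\dv(wv)$.} Put $P=I-\zeta|N|^{-2}N\otimes N$ and $D_i=P^{il}\partial_l$. Then $|D_iv_j-H_{ij}|\le C|HN|$, and $PN=0$ on $\{\rho\le r_0\}$. Consider
\[
 \mathcal J=\int w\,\bar a^{ij}\big(D_iv_j\,D_kv_k-D_kv_j\,D_iv_k\big)=\int w\,\Sigma_{jk}^{lm}\,\partial_lv_j\,\partial_mv_k,
\]
where $\Sigma_{jk}^{lm}=\bar a^{ij}(P^{il}P^{km}-P^{kl}P^{im})$. This tensor is antisymmetric in $(l,m)$, satisfies $|\nabla\Sigma|\le C\mu$, and obeys $N_l\Sigma_{jk}^{lm}=0$ on $\{\rho\le r_0\}$. Insert $\chi_n$ and integrate by parts in $x_l$. The terms with $\partial_l\partial_mv_k$ cancel by antisymmetry, after approximating $v$ by smooth fields. The term with $\partial_l(\chi_nw)$ vanishes, because $\nabla(\chi_nw)$ is parallel to $N$ and supported in $\{\rho\le r_0\}$. Hence $|\mathcal J|\le C\|\mu v\|_r\|H\|_r\le C\eps Q^2$.

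Now replace each $D_iv_j$ in $\mathcal J$ by $H_{ij}$. Since $\bar a^{ij}H_{kj}H_{ik}\ge\lambda|H|^2$, we obtain
\[
 \int w\,(\bar a:H)\tr H\ge\lambda\|H\|_r^2-C\|H\|_r\|HN\|_r-C\eps Q^2.
\]
We use~\eqref{eq:z} both for $HN$ and for the remaining term $\int(\bar a:H)\phi'z$. This gives
\begin{equation}\label{eq:step2}
 \int(\bar a:H)\dv(wv)\ge\lambda\|H\|_r^2-C_3\|H\|_r\|\nabla z\|_r-C\eps Q^2.
\end{equation}

\emph{Step 3.} Choose $K=C_3^2/(2\lambda^2)$. Adding $K$ times~\eqref{eq:step1} to~\eqref{eq:step2} and using Young's inequality, we arrive at
\[
 \langle a:H,A_ru\rangle_r\ge\frac\lambda2\|H\|_r^2-C\eps(r)Q^2\ge\Big(\frac\lambda4-C\eps(r)\Big)Q^2-\frac\lambda2r^{-2}\|v\|_r^2.
\]
Since $\eps(r)\to0$ as $r\to0$, this proves~\eqref{eq:coercive} for all sufficiently small $r$.
\end{proof}

\section{The stochastic representation}\label{app:ito}

Let $(a,b)$ be regular, let $u$ be as in Theorem~\ref{thm:classical} with $F=0$, and let $(X,\ell)$ be a weak solution of~\eqref{eq:sde} starting at $x$. Since $D^2u$ may be unbounded, we regularize before applying It\^o's formula.

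For $v\in\{u,\rho\}$ and small $s>0$, extend $v$ within its H\"older class and mollify it at parabolic scale $s$. Use a smooth function of $\rho/s$ to glue the result on $\{\rho\le s\}$ to $v$ on $\{\rho\ge2s\}$. This gives $v_s\in C^{1,2}([0,T]\times\overline\X)$ with
\[
 |v_s-v|+s|\nabla v_s-\nabla v|\le Cs^{1+\delta},\qquad|\partial_tv_s|+|D^2v_s|\le C(\rho+s)^{\delta-1}.
\]
Since $\partial_\nu\rho_s\ge c>0$, It\^o's formula for $\rho_s$ shows that $\E\ell_T<\infty$. The function $\Psi=(\rho_s+s)^{1+\delta/2}$ is bounded and satisfies $\partial_\nu\Psi\ge0$ and $\cL\Psi\ge c(\rho+s)^{\delta/2-1}-C$, uniformly in $s$. It\^o's formula for $\Psi$ therefore gives
\[
 \E\int_0^T\mathbf 1_{\{\rho(X_t)\le2s\}}\,dt\le Cs^{1-\delta/2}.
\]
Finally, It\^o's formula for $u_s(T-t,X_t)$ yields
\[
 |\E[g(X_T)]-u(T,x)|\le C\big(s^{1+\delta}+s^{\delta-1}s^{1-\delta/2}+s^\delta\,\E\ell_T\big),
\]
and the right-hand side tends to zero as $s\to0$.

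\end{document}
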